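\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\RR{{\mathcal R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\M{{\mathbb M}}
\def\P{{\mathbb P}}
\def\cE{{\mathsf E}}
\def\id{{\rm id}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}
\def\pf{\noindent\textbf{Proof -- }}
\def\pfof#1{\noindent\textbf{Proof of #1 -- }}
\def\fin{\hfill$\square$\medskip}

\title[Long words and the heat kernel measure]{Long words and the genus expansion of the heat kernel measure on the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

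\begin{document}

\begin{abstract}
We estimate the remainder in the genus expansion of products of traces of words in independent unitary Brownian motions, their inverses and deterministic contractions. For matrices of size $N$ and words of total length $n$, the remainder of order $d$ is at most $n^{4d-1}N^{-2d}$, up to a power of $\log n$. The bound is uniform in time, the Haar measure included, and the exponent $4d-1$ is optimal for every $d$. At the first order, we determine the largest possible error for all large $n$ and $N$, up to logarithmic factors. It follows that asymptotic freeness holds for words of length almost $N^{2/3}$, and fails at length $N^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the accuracy of the large $N$ expansion of the heat kernel measure on $U(N)$, when the time and the degree are allowed to depend on $N$. Let $(B_t)_{t\geq0}$ be the Brownian motion on $U(N)$ issued from the identity, with generator $\frac12\Delta$ for the scalar product $-\Tr(XY)$, and set $\tr=\frac1N\Tr$. The limit of $B_{t/N}$ was described by P. Biane \cite{Biane} and F. Xu \cite{Xu}. T. L\'evy \cite[Theorem 3.3]{Levy} then proved that, if a permutation $\sigma$ of $n$ points has cycles of lengths $m_1,\ldots,m_\ell$,
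\begin{equation}\label{levy}
\E\big[\tr(B_{t/N}^{m_1})\cdots\tr(B_{t/N}^{m_\ell})\big]=\sum_{g\geq0}\frac{1}{N^{2g}}\;e^{-\frac{nt}{2}}\sum_{k\geq0}\frac{(-t)^k}{k!}S(\sigma,k,g),
\end{equation}
where $S(\sigma,k,g)$ counts certain walks on the symmetric group. His theorem also allows deterministic matrices between the factors. The convergence is uniform in $N$, provided $n$ is fixed and $t$ is bounded.

Several estimates of the remainder have been obtained since. Those of \cite{LevyMF} apply to words in independent Brownian motions and grow exponentially with the length. B. Collins, A. Dahlqvist and T. Kemp \cite{CDK} proved that $\E\tr(B_{t/N}^n)$ is within $t^2n^4N^{-2}$ of its limit. For Haar matrices and deterministic matrices, F. Parraud \cite{P1,P2} obtained expansions in which each factor $N^{-2}$ costs four derivatives of the test function. For Haar matrices alone, the polynomial method \cite{MdlS,CGV,CN} bounds the remainder of order $d$ by $n^{4d}N^{-2d}$, up to logarithms. Most of these works treat test functions more general than words, which we do not. For words, they give no information beyond the length $N^{1/2}$, and we know of no general estimate which does. Larger degrees can be reached for special words, by explicit formulae, and for individual values of the Weingarten function \cite{CM}.

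Let us fix some terminology. A \emph{random matrix of time} $t<\infty$ is one distributed as $B_{t/N}$, and a random matrix of time $\infty$ is a Haar unitary matrix. We denote by $\nu_t$ the limiting spectral measure, so that $\nu_\infty$ is uniform on the circle. A \emph{word} of length $|w|=n\geq1$ is an expression
\[
w=M_0\,X_{c_1}^{\eps_1}M_1\cdots X_{c_n}^{\eps_n}M_n,\qquad \eps_i=\pm1,\quad M_i\in\M_N(\C),\quad\|M_i\|\leq1.
\]
The indices $c$ of the letters are called \emph{colours}, and each colour carries a time $t_c\in(0,\infty]$. We write $w(U)$ for the value of $w$ on independent random matrices $U_c$ of times $t_c$. We write $w(u)$ for its value on unitaries $u_c$ of distributions $\nu_{t_c}$, free from each other and from $\M_N(\C)$ with respect to a trace $\tau$. Our main result, proved in Section 4, is the following.

\begin{theorem}\label{main}
Let $w_1,\ldots,w_\ell$ be words of total length $n$. There are numbers $a_0=\prod_k\tau(w_k(u))$, $a_1,a_2,\ldots$, which depend on $N$ and on the deterministic matrices only through the normalized traces of the products of these matrices, such that for all $d\geq1$
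\begin{equation}\label{main eqn}
\bigg|\E\big[\tr w_1(U)\cdots\tr w_\ell(U)\big]-\sum_{g=0}^{d-1}\frac{a_g}{N^{2g}}\bigg|\leq C_d\,\frac{n^{4d-1}\log^{2d}(2n)}{N^{2d}}.
\end{equation}
The constant $C_d$ depends on $d$ only.
\end{theorem}

Replacing each $M_i$ by $M_i\otimes I_k$ and letting $k$ tend to infinity shows that the numbers $a_g$ are unique. In the situation of \cite{Levy}, they are therefore the coefficients of (\ref{levy}). The estimate is uniform in $N$, in the times and in the number of colours.

The exponent of $n$ cannot be lowered. Let $\delta(n,N,t)$ be the supremum of $|\E\tr w(U)-\tau(w(u))|$ over the words of length at most $n$ whose colours all have time $t$, and set $t_*=\min(t,1)$.

\begin{theorem}\label{sharp}
1. There are constants $c,C>0$ such that, for all $t\in(0,\infty]$ and all $n,N\geq C/t_*$,
\[
\delta(n,N,t)\geq c\,\min\Big(1,\frac{t_*n^3}{N^2}\Big).
\]
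2. For each $d\geq1$ there is $c_d>0$ with the following property. For all $n$ large enough, there exist $N$ and a word of length at most $n$ in one Haar matrix for which the left-hand side of (\ref{main eqn}) is at least $c_d\,n^{4d-1}N^{-2d}$.
\end{theorem}

Together, the two theorems locate the length at which asymptotic freeness stops.

\begin{corollary}
Fix $t\in(0,\infty]$ and let $N$ tend to infinity. If $n=o((N/\log N)^{2/3})$, then $\delta(n,N,t)$ tends to $0$. If $\liminf nN^{-2/3}>0$, then $\liminf\delta(n,N,t)>0$.
\end{corollary}

We do not know whether the logarithms in (\ref{main eqn}) can be removed. Our examples use both inverses and deterministic matrices, and we make no claim of optimality for words without them.

In Section 2, we express the first remainder as an integral of a sum of at most $n^4$ terms. The interpolation used there follows Collins, Guionnet and Parraud \cite{CGP} and Parraud \cite{P1,P2}. A multiplicative version for Brownian motions appears in \cite{BCC}.

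Section 3 contains the new estimate. We write this sum in terms of the trace of the square of a matrix of size $nN$. In one basis this matrix has a small operator norm, and in another it has a small trace norm. Its eigenvalues obey both bounds, and this saves a factor $n$. In Section 4, we treat large times and iterate the formula.

Finally, in Section 5, we prove Theorem \ref{sharp}. We construct two averages of words of length about $N^{2/3}$, in independent matrices, whose values fluctuate macroscopically and nevertheless commute. Their free counterparts cannot behave in this way.

The letter $C$, and the letter $c$ when it is not a colour, denote positive constants which may change from line to line. They are universal unless a dependence is indicated.

\section{An exact formula for the first remainder}

In this section, we compare $\E\tr w(U)$ and $\tau(w(u))$ by exchanging matrix time for free time. A \emph{free unitary of time} $t$ is a unitary of distribution $\nu_t$. Distinct free unitaries are always taken free from each other and from $\M_N(\C)$.

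\subsection{The free unitary Brownian motion}
We use the following results of Biane \cite{Biane,BianeSB}, see also \cite[Section 6]{Levy}. For $t<\infty$ and $k\geq1$, the moments of order $k$ and $-k$ of $\nu_t$ are equal to
\begin{equation}\label{moments}
m_k(t)=e^{-\frac{kt}{2}}\sum_{j=0}^{k-1}\frac{(-kt)^j}{k\,j!}\binom{k}{j+1}.
\end{equation}
The function $\psi_t(z)=\sum_{k\geq1}m_k(t)z^k$ satisfies, in the unit disk,
\begin{equation}\label{psi}
\psi_t\,e^{t(\psi_t+\frac12)}=z(1+\psi_t).
\end{equation}
Times add up when free unitaries are multiplied. Finally, if $S$ is a free Brownian motion, the solutions issued from $1$ of $du=iu\,dS-\frac12u\,dt$ and of $du=i\,dS\,u-\frac12u\,dt$ both have distribution $\nu_t$ at time $t$.

\begin{lemma}\label{density}
For $0<t<\infty$, one has $|\psi_t|\leq t^{-1/2}$ and $|m_k(t)|\leq(5e^{-t/4})^k$. In particular, $\nu_t$ has a density with respect to $\nu_\infty$, which is bounded by $1+2t^{-1/2}$.
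\end{lemma}

\pf The function $p=1+2\Re\psi_t$ is the Poisson integral of $\nu_t$, hence it is positive. By (\ref{psi}), $|\psi_t|^2(1+tp)\leq|\psi_t|^2e^{tp}\leq|1+\psi_t|^2=|\psi_t|^2+p$. This gives the first bound, and the assertion on the density. For the second bound, use $(kt)^j/j!\leq4^je^{kt/4}$ in (\ref{moments}). \fin

\subsection{Cuts}
Consider a product $F$ which contains $p$ factors $x^{\eps_i}$, and write it along an oriented circle. We mark the two ends of each of these factors. The \emph{initial cut} $\alpha_i$ lies just before $x$, or just after $x^{-1}$. The \emph{final cut} $\beta_i$ lies just after $x$, or just before $x^{-1}$. The $2p$ cuts are regarded as distinct points. We denote by $F[\xi,\xi']$ the product of the factors met on the way from $\xi$ to $\xi'$.

If $x$ has time $s$ and is free from the other factors, the free It\^o formula \cite{BS} gives
\begin{equation}\label{free heat}
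\frac{d}{ds}\tau(F)=-\frac p2\tau(F)-\frac12\sum_{i\neq k}\eps_i\eps_k\,\tau(F[\alpha_i,\alpha_k])\,\tau(F[\alpha_k,\alpha_i]).
\end{equation}
Since either of the two stochastic equations can be used, (\ref{free heat}) also holds with final cuts instead of initial cuts.

Let $(e_{ab})$ be the matrix units of $\M_N(\C)$ and set $\Lambda(A)=\frac1N\sum_{a,b}e_{ab}Ae_{ba}$. The Casimir element of $U(N)$ is $-\sum e_{ab}\otimes e_{ba}$. Hence, if $x$ is now a variable in $U(N)$ and the other factors are fixed elements of a tracial algebra containing $\M_N(\C)$,
\begin{equation}\label{matrix heat}
\frac{1}{2N}\Delta\tau(F)=-\frac p2\tau(F)-\frac12\sum_{i\neq k}\eps_i\eps_k\,\tau\big(\Lambda(F[\beta_i,\beta_k])\,F[\beta_k,\beta_i]\big).
\end{equation}

\subsection{The formula}\label{setting}
Let $w$ be a word of length $n$ and consider $0<r<s$. For each colour $c$, let $V_c$ be a random matrix of time $t_c-s\wedge t_c$, these matrices being independent. Let $x_c$ and $y_c$ be free unitaries of times $r\wedge t_c$ and $s\wedge t_c-r\wedge t_c$. Let $F$ be the value of $w$ on the family $(V_cx_cy_c)$, and let $\alpha_i,\beta_i$ be the cuts of its factor $x_{c_i}^{\eps_i}$.

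Let $\CC$ be the $*$-algebra generated by $\M_N(\C)$ and the $y_c$. Let $\cE$ and $\cE_N$ be the trace-preserving conditional expectations onto $\CC$ and $\M_N(\C)$. We set
\[
G_{ij}=\cE\,F[\alpha_i,\beta_j],\qquad H_{jk}=\cE\,F[\beta_j,\alpha_k]
\]
and, for any two colours $c,c'$, possibly equal,
\begin{equation}\label{def q}
q_{cc'}=\sum\eps_i\eps_j\eps_k\eps_l\;\tr\big(\cE_N(G_{kl}H_{jk})\,\cE_N(G_{ij}H_{li})\big).
\end{equation}
The sum runs over the quadruples such that $c_i=c_k=c$, $c_j=c_l=c'$, and $\alpha_i,\beta_j,\alpha_k,\beta_l$ are distinct and in this cyclic order. Finally, we set
\[
q(s,r)=\sum_{c\,:\,t_c>s}\ \sum_{c'\,:\,t_{c'}>r}q_{cc'}.
\]
This function of $V$ is a sum of at most $n^4$ terms of modulus at most $1$.

\begin{proposition}\label{formula}
One has
\[
\E\tr w(U)-\tau(w(u))=\frac{1}{2N^2}\int_0^\infty\!\!\int_0^s\E\,q(s,r)\,dr\,ds.
\]
\end{proposition}

The outer integral is for the moment an improper one. We shall see in Section 4 that it converges absolutely.\medskip

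\pf Since $x_cy_c$ has time $s\wedge t_c$, the number $\varphi(s)=\E\tau(F)$ does not depend on $r$. It is a continuous and piecewise smooth function of $s$, and $\varphi(0)=\E\tr w(U)$. Multiplying a free Haar unitary by a unitary matrix does not change its joint distribution with the other variables. Hence $\varphi(s)$ tends to $\tau(w(u))$ as $s$ tends to infinity.

Let $\tilde F$ be obtained from $F$ by replacing the family $x$ by a free copy $\tilde x$, and set
\[
\Gamma_{ik}(r)=\tau\big(\Lambda(F[\alpha_i,\alpha_k])\,\tilde F[\alpha_k,\alpha_i]\big),\qquad0\leq r\leq s.
\]
For $r=0$, we have $\tilde F=F$. For $r=s$, we have $y=1$ and the two arcs are free with amalgamation over $\M_N(\C)$, on which $\Lambda=\tr$. Thus $\Gamma_{ik}(s)$ is the product of the traces of the two arcs. The final cuts of $V_c$ are the initial cuts of $x_cy_c$, so that (\ref{free heat}) and (\ref{matrix heat}) give
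\begin{equation}\label{phi prime}
\varphi'(s)=\frac12\sum_{i\neq k,\ c_i=c_k,\ t_{c_i}>s}\eps_i\eps_k\,\E\big[\Gamma_{ik}(0)-\Gamma_{ik}(s)\big].
\end{equation}

Let us differentiate $\Gamma_{ik}$. For each colour $c'$ such that $t_{c'}>r$, the times of $x_{c'}$ and $\tilde x_{c'}$ increase at unit speed and that of $y_{c'}$ decreases at unit speed. We apply (\ref{free heat}) with final cuts to the first two, and with initial cuts to the third. In all three cases the cuts are the points $\beta_j$. All terms cancel, except those of $y_{c'}$ with one cut $\beta_j$ on the first arc and one cut $\beta_l$ on the second. Such a pair contributes to $\Gamma_{ik}'(r)$ the quantity
\[
\frac{\eps_j\eps_l}{N}\sum_{a,b}\tau\big(F[\beta_j,\alpha_k]\,e_{ba}\,\tilde F[\alpha_k,\beta_l]\big)\,\tau\big(\tilde F[\beta_l,\alpha_i]\,e_{ab}\,F[\alpha_i,\beta_j]\big).
\]
Since $x$ and $\tilde x$ are free over $\CC$, the two traces are equal to $\frac1N(\cE_N(G_{kl}H_{jk}))_{ab}$ and $\frac1N(\cE_N(G_{ij}H_{li}))_{ba}$. Integrating in $r$ and using (\ref{phi prime}), we find $\varphi'(s)=-\frac1{2N^2}\int_0^s\E q(s,r)\,dr$. \fin

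\subsection{An example}
For $w=X^2$ and $s<t$, two quadruples contribute and $q(s,r)=2e^{-s}\tr(V^2)$. Thus $f(t)=e^t\,\E\tr(B_{t/N}^2)$ satisfies
\[
f(t)=1-t+\frac1{N^2}\int_0^tsf(t-s)\,ds.
\]
The solution is $\cosh\frac tN-N\sinh\frac tN$, in agreement with \cite[Section 3.3]{Levy}.

\section{The main estimate}

In this section, we show that the sum $q(s,r)$ is much smaller than its number of terms. We keep the notation of Section \ref{setting}, with an arbitrary fixed value of $V$, and we set $\kappa=3(1+r^{-1/2})$.

\begin{proposition}\label{key}
For all $0<r<s$, one has $|q(s,r)|\leq8\kappa^2n^3$.
\end{proposition}

\subsection{A bounded derivative}
Let $\A_c$ be the algebra of Laurent polynomials in $x_c$, and let $\A$ be generated by $\CC$ and the $\A_c$. It is the algebraic free product of these algebras. We define two derivations $\A\to\A\otimes\A$, which vanish on $\CC$ and on $\A_{c'}$ for $c'\neq c$, by
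\[
\partial_c^\alpha x_c=1\otimes x_c,\qquad\partial_c^\beta x_c=x_c\otimes1.
\]
They split a product at each initial, respectively final, cut of colour $c$, with the sign $\eps_i$. Both are unbounded for the norm $\|X\|_2=\tau(X^*X)^{1/2}$, but they become bounded when one side is averaged. The next lemma is in the spirit of Dabrowski's estimates for the free difference quotient \cite{Dab}.

\begin{lemma}\label{bounded}
Let $\partial$ stand for $\partial^\alpha$ or $\partial^\beta$. For all $X\in\A$,
\[
\sum_{c\,:\,t_c>r}\|(\cE\otimes\id)\partial_cX\|_2^2\leq\kappa^2\|X\|_2^2.
\]
\end{lemma}

\pf Call \emph{reduced} a product of centred elements of the algebras $\CC$ and $\A_c$ in which neighbours come from different algebras. Let $\A_c^\circ$ be the centred part of $\A_c$. Let $\HH_c$ be the span of $1$ and of the reduced products which do not start in $\A_c$. By freeness, $\A$ is the orthogonal sum of $\CC$ and of the spaces $\CC\A_c^\circ\HH_c$. Moreover, multiplication is isometric on $\CC\otimes\A_c^\circ\otimes\HH_c$ and on $\A_c\otimes\HH_c$.

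Let $T$ be the operator $(\tau\otimes\id)\partial_c$ on $\A_c$. We claim that, for $b\in\CC$, $a\in\A_{c'}^\circ$ and $h\in\HH_{c'}$,
\begin{equation}\label{first letter}
(\cE\otimes\id)\partial_c(bah)=\mathbf 1_{c=c'}\;b\otimes(Ta)h.
\end{equation}
Indeed, the right-hand side is the contribution of $a$. When $\partial_c$ acts on a factor of $h$, the left part has the form $bah'a'$, where $a'\in\A_c$ and $ah'$ is a reduced product which does not end in $\A_c$. Splitting $a'$ into a scalar and a centred element, we see that $\cE(bah'a')=0$.

It remains to prove that $\|T\|\leq\kappa$ on $L^2(\nu_r)$. Let $p$ be the density of $\nu_r$ and $P_+$ the projection on the non-negative Fourier modes. For $\partial^\beta$, one checks on monomials that
\begin{equation}\label{riesz}
Tf(\zeta)=\int\xi\,\frac{f(\xi)-f(\zeta)}{\xi-\zeta}\,\nu_r(d\xi)=\big(P_+(fp)-fP_+p\big)(\zeta).
\end{equation}
Now $\|P_+(fp)\|_{L^2(\nu_r)}\leq\|p\|_\infty^{1/2}\|fp\|_{L^2(\nu_\infty)}\leq\|p\|_\infty\|f\|_{L^2(\nu_r)}$, and $P_+p=1+\psi_r$. By Lemma \ref{density}, $\|T\|\leq2+3r^{-1/2}$. For $\partial^\alpha$, one must add $f-\tau(f)$ to (\ref{riesz}), which increases the norm by at most $1$. \fin

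\subsection{Two bases}\leavevmode\medskip

\pfof{Proposition \ref{key}} We first remove the constraint of cyclic order from (\ref{def q}). Put a base point on the circle, between $M_n$ and $M_0$, and let $z$ be a complex number with $|z|<1$. The \emph{weight} of a positively oriented path on the circle is the product of the factors of $F$ which it meets, multiplied by $z$ for each passage through the base point. For distinct points $\xi,\xi'$, let $\RR(\xi,\xi')$ be the sum of the weights of all such paths from $\xi$ to $\xi'$. We define $n\times n$ matrices by
\[
A_{ij}=\cE\,\RR(\alpha_i,\beta_j),\qquad A'_{jk}=\cE\,\RR(\beta_j,\alpha_k),\qquad J_c={\rm diag}(\eps_i\mathbf 1_{c_i=c}).
\]
Let ${}^{\mathsf t}$ denote the transposition of $n\times n$ matrices, which does not act on their entries. Applying $\cE_N$ entrywise, we set
\[
Y_{cc'}=\cE_N\big((AJ_{c'})^{\mathsf t}(A'J_c)^{\mathsf t}\big)\in\M_{nN}(\C).
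\]
Then
\[
\frac1N\Tr(Y_{cc'}^2)=\sum_{c_i=c_k=c}\ \sum_{c_j=c_l=c'}\eps_i\eps_j\eps_k\eps_l\,\tr\big(\cE_N(A_{kl}A'_{jk})\,\cE_N(A_{ij}A'_{li})\big).
\]
The coefficient of $z^1$ in this holomorphic function comes from the loops $\alpha_i\to\beta_j\to\alpha_k\to\beta_l\to\alpha_i$ which wind once around the circle. It is therefore equal to $q_{cc'}$. By Cauchy's inequality, it suffices to prove that, for $|z|=\frac12$,
\begin{equation}\label{goal}
\sum_{c,c'}\frac1N|\Tr(Y_{cc'}^2)|\leq4\kappa^2n^3.
\end{equation}
Here and until the end of the proof, the sums run over the colours whose time exceeds $r$.

Let $n_c$ be the number of letters of colour $c$. The entries of $A$ and $A'$ have norm at most $2$, and $AJ_c$ and $A'J_c$ have at most $nn_c$ non-zero entries. This gives a first bound,
\begin{equation}\label{op}
\|Y_{cc'}\|\leq4n\sqrt{n_cn_{c'}}.
\end{equation}

We now choose a second basis. Mark a new point $o_m$ immediately after the two cuts of the $m$-th letter, and consider the vectors
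\[
v_i=\big(\RR(\alpha_i,o_m)\big)_{1\leq m\leq n},\qquad v'_j=\big(\RR(\beta_j,o_m)\big)_{1\leq m\leq n}
\]
of the Hilbert space $L^2(\A,\tau)^n$. Let $Q$ be the cyclic matrix whose entry $(m,m+1)$ is the weight of the arc from $o_m$ to $o_{m+1}$, indices being taken modulo $n$. Then $\|Q^n\|\leq\frac12$. Each of $v_i$ and $v'_i$ is the $i$-th row of $(1-Q)^{-1}$, multiplied on the left by a unitary. Thus both families are linearly independent, and there exist invertible \emph{scalar} $n\times n$ matrices $S,S'$ such that the families $Sv$ and $S'v'$ are orthonormal.

To choose a path together with a cut on it is to choose a path to this cut and a path from it. Hence, component by component,
\[
(\cE\otimes\id)\partial_c^\beta v_i=\sum_j(AJ_c)_{ij}\otimes v'_j,\qquad(\cE\otimes\id)\partial_c^\alpha v'_j=\sum_k(A'J_c)_{jk}\otimes v_k.
\]
All the series involved converge in norm, so that Lemma \ref{bounded} applies to them. For the orthonormal families, the same identities hold with the matrices
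\[
K_c=SAJ_cS'^{-1},\qquad K'_c=S'A'J_cS^{-1}.
\]
Write $\|K\|_2^2=\sum_{i,j}\|K_{ij}\|_2^2$. Applying Lemma \ref{bounded} to the $n$ unit vectors of each family, we find
\begin{equation}\label{HS}
\sum_c\|K_c\|_2^2\leq\kappa^2n,\qquad\sum_c\|K'_c\|_2^2\leq\kappa^2n.
\end{equation}

Since $S$ and $S'$ are scalar, $Y_{cc'}$ is similar to $\cE_N(K_{c'}^{\mathsf t}K_c'^{\mathsf t})$. Transposition preserves $\|\cdot\|_2$ and $\cE_N$ contracts the $L^1$ norm of $\Tr_n\otimes\tau$. Hence the sum of the singular values of the latter matrix is at most $N\|K_{c'}\|_2\|K'_c\|_2$. By Weyl's inequality \cite{Weyl}, so is the sum of the moduli of its eigenvalues. These are the eigenvalues of $Y_{cc'}$, and each of them is bounded by (\ref{op}). Therefore
\[
\frac1N|\Tr(Y_{cc'}^2)|\leq4n\sqrt{n_cn_{c'}}\;\|K_{c'}\|_2\|K'_c\|_2.
\]
Since $\sum_cn_c\leq n$, the Cauchy--Schwarz inequality and (\ref{HS}) yield (\ref{goal}). \fin

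\section{The genus expansion}

In this section, we prove Theorem \ref{main}. To iterate Proposition \ref{formula}, we need a class of objects which it preserves. A \emph{mixed word} is a word in which each colour is declared either matricial or free. We evaluate it accordingly, on independent random matrices and on free unitaries, and we denote by $\EE(w)$ the expectation of its trace. We denote by $a_0(w)$ the trace obtained when all colours are made free. Both numbers have modulus at most $1$. Letters of time $0$ are erased.

\begin{proposition}\label{step}
Let $w$ be a mixed word of length $n$. Then
\begin{equation}\label{first order}
|\EE(w)-a_0(w)|\leq C\,\frac{n^3\log^2(2n)}{N^2}.
\end{equation}
Moreover, there is a complex measure $\pi_w$ on mixed words such that, for all $p\geq0$,
\begin{equation}\label{measure}
\EE(w)-a_0(w)=\frac1{N^2}\int\EE\,d\pi_w,\qquad\int|w'|^p\,|\pi_w|(dw')\leq C_p\,n^{p+4}\log^2(2n).
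\end{equation}
The coefficients of each word $w'$ are products of $M_0,\ldots,M_n$, each of which is used once. Apart from this, $\pi_w$ depends neither on these matrices nor on $N$.
\end{proposition}

\subsection{Large times}
The uniformity in time rests on the following observation.

\begin{lemma}\label{vanish}
The sum $q_{cc'}$ vanishes if $x_{c'}$ is replaced by a free Haar unitary. It also vanishes if $y_c$ is replaced by a free Haar unitary.
\end{lemma}

\pf In the first case, (\ref{riesz}) reads $Tf=P_+f-f$, which is centred. By (\ref{first letter}), $(\cE\otimes\cE)\partial_{c'}^\beta=0$. Applied to $F[\alpha_i,\alpha_k]$, this says that $\sum_j\eps_jG_{ij}\otimes H_{jk}=0$, where $j$ ranges over the same set as in (\ref{def q}).

In the second case, we fix $j$ and $l$ and prove that $\sum_k\eps_k\,\tau(H_{jk}ZG_{kl})=0$ for every anti-Hermitian $Z\in\M_N(\C)$. This implies $\sum_k\eps_k\,\cE_N(G_{kl}H_{jk})=0$. We may replace $x_c$ by $y_cx_cy_c^{-1}$, because this does not change the joint distribution of $x$ and $\CC$. The letter of colour $c$ becomes $V_cy_cx_c$. The arc $F[\beta_j,\beta_l]$ becomes $e\hat Fe^{-1}$, with $e=y_c$ if $c'=c$ and $e=1$ otherwise, and the cuts $\alpha_k$ over which we sum are exactly the initial cuts of the factors $y_c^{\pm1}$ of $\hat F$. The conjugation by $e$ disappears in the trace.

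Let $\partial$ be the derivation which sends $y_c$ to $1\otimes y_c$ and the other generators to $0$. Then $(\cE\otimes\cE)\partial=\partial\cE$. Indeed, this is clear on $\CC$. If a reduced product has a factor outside $\CC$, then $\partial$ splits it into two parts of which at least one is annihilated by $\cE$, so that both sides vanish. Our sum is therefore the derivative at $\eta=0$ of the trace of the polynomial $\cE\hat F$, in which $y_c$ has been replaced by $e^{\eta Z}y_c$. Since $y_c$ is a free Haar unitary, this trace does not depend on $\eta$. \fin

\pfof{Proposition \ref{step}} Assume first that all colours are matricial, so that Proposition \ref{formula} applies. Each trace in (\ref{def q}) can be written as
\[
\tau\big(F^{(1)}[\alpha_k,\beta_l]\,F^{(2)}[\beta_j,\alpha_k]\,F^{(3)}[\alpha_i,\beta_j]\,F^{(4)}[\beta_l,\alpha_i]\big).
\]
Here the four arcs use the same $V$ and four free copies of $x$. The first two use one copy of $y$, and the last two another. Thus $\E q(s,r)$ is a signed sum of at most $n^4$ numbers $\EE(w')$ with $|w'|\leq3n$. We use this representation for $s\leq s_0=100\log(2n)$.

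Suppose that $s>s_0$. In each sum $q_{cc'}$, one of the unitaries $x_{c'}$ and $y_c$ has a time $s'\geq s/2$. Set $\phi(\xi)=\sum_{k\geq1}\frac1km_k(s')(\xi^k-\xi^{-k})$. On the circle, the derivative of the argument of $\xi e^{\phi(\xi)}$ with respect to that of $\xi$ is the density of $\nu_{s'}$. This map therefore sends $\nu_{s'}$ to $\nu_\infty$. By Lemma \ref{vanish}, $q_{cc'}$ becomes $0$ if each copy $v$ of our unitary is replaced by $ve^{\phi(v)}$.

Let us expand the exponentials, of which each word contains at most $n$. Their constant terms give back $q_{cc'}$, which is thus the opposite of the sum of all the other terms. By Lemma \ref{density}, $2\sum_k2^k|m_k(s')|\leq40e^{-s/8}\leq\frac1n$. We obtain a representation $\E q(s,r)=\sum\lambda_{w'}\EE(w')$ with
\begin{equation}\label{tail}
\sum|\lambda_{w'}|\,2^{(|w'|-3n)_+}\leq n^4\big(\exp(40ne^{-s/8})-1\big)\leq80\,n^5e^{-s/8}.
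\end{equation}
The integral of the right-hand side over $\{s>s_0,\ 0<r<s\}$ is bounded by a universal constant. Integrating the two representations, we get (\ref{measure}). By (\ref{tail}) and Proposition \ref{key}, we also get
\[
N^2|\EE(w)-a_0(w)|\leq C+C\int_0^{s_0}\!\!\int_0^s\min\Big(n^4,n^3\Big(1+\frac1r\Big)\Big)dr\,ds\leq Cn^3\log^2(2n).
\]

Now let $w$ be any mixed word, and let $\bar w$ be obtained by making all its colours matricial. Then
\[
\EE(w)-a_0(w)=\big(\EE(\bar w)-a_0(\bar w)\big)-\big(\EE(\bar w)-\EE(w)\big).
\]
The case already treated applies to the first difference. It also applies to the second, conditionally on the matrices of the colours which are matricial in $w$, for these can be absorbed in the coefficients. Restoring them afterwards adds at most $n$ letters to each word $w'$. \fin

\subsection{Iteration}\leavevmode\medskip

\pfof{Theorem \ref{main}} For mixed words, define inductively $a_{g+1}(w)=\int a_g\,d\pi_w$. By (\ref{measure}), each $a_g$ is bounded by a polynomial in the length, so that the integrals converge. These numbers depend on $N$ and on the $M_i$ only through the normalized traces of products, because $a_0$ does. The remainders $\rho_d=\EE-\sum_{g<d}a_gN^{-2g}$ satisfy
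\[
\rho_{d+1}(w)=\frac1{N^2}\int\rho_d\,d\pi_w.
\]
We start from (\ref{first order}) and use (\ref{measure}), together with $\log(2n')\leq(1+2n'/n)\log(2n)$. By induction, $|\rho_d(w)|\leq C_dn^{4d-1}\log^{2d}(2n)N^{-2d}$. This is the theorem for $\ell=1$.

In general, introduce letters $Y_1,\ldots,Y_\ell$ of new colours and of time $\infty$. The word $w=\prod_kY_kw_kY_k^{-1}$ has length at most $3n$, and it satisfies $\E\tr w(U)=\E\prod_k\tr w_k(U)$ and $\tau(w(u))=\prod_k\tau(w_k(u))$. \fin

\begin{remark}
For $t\leq1$, Propositions \ref{formula} and \ref{key} give directly $\delta(n,N,t)\leq Ctn^3\log(1+nt)N^{-2}$. The dependence on $t$ in Theorem \ref{sharp} is thus also the correct one, up to this logarithm.
\end{remark}

\section{Optimality}

In this section, we prove Theorem \ref{sharp}. The aim is to produce with short words two independent random matrices of the form $Z\otimes I$ and $I\otimes Z'$. That the commutativity of matrix entries can obstruct freeness is known in the presence of operator coefficients \cite{CS}. Here the tensor structure has to be created inside $\C^N$. We borrow two devices from quantum computation: products of two reflections, as in \cite{LC}, and a recursive cancellation of off-diagonal blocks, modelled on dynamical decoupling \cite{KL}.

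\subsection{The corners of a random reflection}
Let $P=2^J$, $R\geq2$ and $D\geq1$ be integers such that
\[
\frac N2\leq PRD\leq N\qquad\mbox{and}\qquad\theta:=\sqrt{\frac{t_*P}{R}}\leq1.
\]
Let $\Pi$ be an orthogonal projection of rank $PD$. We split its range into $P$ orthogonal blocks of dimension $D$, indexed by $\gamma\in\{0,1\}^J$. Since $2PD\leq N$, there is a self-adjoint unitary matrix $\sigma$ such that $\Pi\sigma\Pi=0$ and $|\Tr\sigma|\leq1$. Let $U$ be a random matrix of time $t$. We set $X=U\sigma U^{-1}$ and denote by $h$ the compression of $X$ to the range of $\Pi$.

For $0\leq j\leq J$, let $\HH_{\gamma,j}$ be the sum of the blocks whose first $j$ digits are those of $\gamma$. Its dimension is $k_j=2^{-j}PD$. Let $h_{\gamma,j}$ be the compression of $h$ to $\HH_{\gamma,j}$. We set
\[
h_\gamma=h_{\gamma,J},\qquad K_\gamma=1+\max_j\sqrt{\frac{N}{t_*k_j}}\,\|h_{\gamma,j}\|.
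\]
For a square matrix $A$ of any size, $\tr A$ is its normalized trace, $A^\circ=A-\tr A$ and $\|A\|_2^2=\tr(A^*A)$.

\begin{lemma}\label{corners}
The distribution of $h$ is invariant by unitary conjugation. One has $\E K_\gamma^p\leq C_p$ for all $p\geq1$ and, if $D\geq2$, $\E\|4Ph_\gamma^\circ\|_2^2\geq\theta^2$.
\end{lemma}

\pf A unitary operator $O$ on the range of $\Pi$ extends to the unitary matrix $O\oplus\sigma O\sigma\oplus I$, which commutes with $\sigma$. The first assertion follows, since the distribution of $U$ is invariant by conjugation.

For the other assertions, we may assume $t<\infty$ and pass to the limit afterwards. Let $e,e'$ be unit vectors in the range of $\Pi$. The function $\langle e,Xe'\rangle-\langle e,e'\rangle\tr\sigma$ of $U$ is an eigenfunction of $\frac1{2N}\Delta$ with eigenvalue $-1$. The squared norm of its gradient is $\Tr|[X,e'e^*]|^2=2-2\langle e,Xe\rangle\langle e',Xe'\rangle$. By It\^o's formula, $\langle e,Xe'\rangle$ is the sum of $(1-e^{-t})\langle e,e'\rangle\tr\sigma$ and of the terminal value of a continuous martingale issued from $0$, whose Hermitian bracket is
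\begin{equation}\label{bracket}
\frac2N\int_0^te^{2(s-t)}\big(1-\langle e,X_se\rangle\langle e',X_se'\rangle\big)\,ds.
\end{equation}
Here $X_s=B_{s/N}\sigma B_{s/N}^{-1}$. For $e=e'$, the bracket is at most $2t_*/N$, so that
\[
\P\big(|\langle e,Xe\rangle|>t_*/N+a\big)\leq2e^{-Na^2/(4t_*)}.
\]
The unit sphere of $\C^k$ has a $\frac14$-net with at most $81^k$ points, and the norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on this net. Hence, for $a\geq2$,
\[
\P\big(\|h_{\gamma,j}\|>a\sqrt{t_*k_j/N}\big)\leq2\big(81e^{-(a-2)^2/16}\big)^{k_j}.
\]
The $k_j$ are distinct positive integers. Summing over $j$, we find that $K_\gamma$ has a Gaussian tail with universal constants.

Assume that $D\geq2$, so that $N\geq4$. By (\ref{bracket}), $\E\langle e,X_se\rangle^2\leq\frac1{N^2}+\frac1N\leq\frac12$ for all $s$. For orthogonal $e$ and $e'$, (\ref{bracket}) then gives $\E|\langle e,Xe'\rangle|^2\geq\frac{1-e^{-2t}}{2N}\geq\frac{t_*}{3N}$. Keeping only the off-diagonal entries of $h_\gamma$, we obtain $\E\|4Ph_\gamma^\circ\|_2^2\geq16P^2(D-1)\frac{t_*}{3N}\geq\theta^2$. \fin

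\subsection{Amplification of the diagonal blocks}
Let $\KK_n$ be the convex hull of the words of length at most $n$ in one colour, regarded as non-commutative Laurent polynomials with coefficients in $\M_N(\C)$. It is a compact subset of a finite-dimensional space, hence it is stable by averaging. It is also stable by adjoints, and $\KK_n\KK_{n'}\subset\KK_{n+n'}$.

\begin{lemma}\label{gadget}
There exists $T\in\KK_{12P}$ such that $T(U)$ is block diagonal, equal to a contraction $T_\gamma$ on the block $\gamma$ and to a scalar $g^P$ on $\ker\Pi$, with
\[
\|T_\gamma-e^{4iPh_\gamma}\|\leq CK_\gamma^3\theta^2,\qquad1-\frac{32K_\gamma^2\theta^2}{PR}\leq|g|\leq1.
\]
The distribution of $(T_\gamma,g)$ is invariant by unitary conjugation of $T_\gamma$.
\end{lemma}

\pf Set $\Sigma=2\Pi-1$ and $W=\Sigma X$. The unitary matrix
\[
W_0=\frac{1+iX}{\sqrt2}\;W^4\;\frac{1-iX}{\sqrt2}
\]
is a word of length $12$ in $U$. The matrix $W+W^{-1}$ commutes with $\Pi$ and is equal to $2h$ on its range. By induction, the compression of $W^{\pm k}$ is $\mathsf T_k(h)$, where $\mathsf T_k$ is the Chebyshev polynomial. Now $XW^4X=W^{-4}$, $\Pi X=\Pi W$ and $X\Pi=W^{-1}\Pi$. The compression of $W_0$ is thus $f(h)$, where
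\[
f(x)=\mathsf T_4(x)+\tfrac i2\big(\mathsf T_5(x)-\mathsf T_3(x)\big)=e^{4ix}+O(x^2)\qquad\mbox{on }[-1,1].
\]
Averaging the conjugates of $W_0$ over the unitary group of $\ker\Pi$, we get an element $T^{(0)}$ of $\KK_{12}$ whose value is $f(h)\oplus gI$, with $|g|\leq1$. We have
\[
\Tr(1-W_0)=\Tr(1-W^4)=8\Tr\big|[\Pi,X\Pi X]\big|^2=16\Tr(h^2-h^4).
\]
Hence $g$ is a function of the spectrum of $h$. Since $\Re\Tr(1-f(h))\geq0$, we also have $(N-PD)(1-\Re g)\leq16\Tr(h^2)\leq16NK_\gamma^2t_*R^{-2}$. This gives the lower bound on $|g|$.

For $1\leq j\leq J$, let $s_j$ be equal to $(-1)^{\gamma_j}$ on each block $\gamma$ and to $1$ on $\ker\Pi$. We define
\[
\Phi_j(A)=\tfrac12(As_jAs_j+s_jAs_jA),\qquad T^{(j)}=\Phi_j(T^{(j-1)}),\qquad T=T^{(J)}\in\KK_{12P}.
\]
The matrix $\Phi_j(A)$ always commutes with $s_j$. Thus $T^{(j)}(U)$ preserves each $\HH_{\gamma,j}$, and it is equal to $g^{2^j}$ on $\ker\Pi$. The construction commutes with conjugation by block diagonal unitary matrices, and the last assertion follows from Lemma \ref{corners}.

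The map $\Phi_j$ is $2$-Lipschitz on contractions. For every Hermitian matrix $H$,
\[
\|\Phi_j(e^{iH})-e^{i(H+s_jHs_j)}\|\leq C\|H\|^3,
\]
because the two terms are contractions whose Taylor series agree up to the second order. Fix $\gamma$ and set $H_j=2^{j+2}h_{\gamma,j}$. Then $\|H_j\|\leq4K_\gamma\theta(2^j/P)^{1/2}$, and the restriction of $H_j+s_{j+1}H_js_{j+1}$ to $\HH_{\gamma,j+1}$ is $H_{j+1}$. Let $\eta_j$ be the norm of $T^{(j)}(U)-e^{iH_j}$ on $\HH_{\gamma,j}$. We have $\eta_0\leq C\|H_0\|^2$ and $\eta_{j+1}\leq2\eta_j+C\|H_j\|^3$, whence
\[
\eta_J\leq CK_\gamma^2\theta^2+CK_\gamma^3\theta^3\sum_{j<J}(2^j/P)^{1/2}\leq CK_\gamma^3\theta^2.
\]
This is the announced estimate. \fin

\subsection{Commuting random matrices}\leavevmode\medskip

\pfof{Theorem \ref{sharp}, first part} Let $\theta_0\leq\frac12$ be a small universal constant, to be fixed below. Let $R$ be the largest integer such that $48R^2\leq t_*n$ and $R^3\leq t_*N$. If the constant $C$ of the statement is large enough, then $R\geq\theta_0^{-2}$. Let $P$ be the largest power of $2$ not exceeding $\theta_0^2R/t_*$. Then $\theta_0^2/2\leq\theta^2\leq\theta_0^2$, $48PR\leq n$ and $PR^2\leq N$. We set $m=\lfloor N/(PR^2)\rfloor$ and $D=Rm$. These choices imply
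\begin{equation}\label{m}
\frac1{m^2}\geq\Big(\frac{\theta_0^2R^3}{2t_*N}\Big)^2\geq c\,\theta_0^4\min\Big(1,\frac{t_*n^3}{N^2}\Big).
\end{equation}

Identify a subspace $\HH$ of $\C^N$ with $\C^P\otimes\C^R\otimes\C^m\otimes\C^R$. Its dimension is at least $N/2$. We take for $\Pi$ the projection on $\C^P\otimes\C^R\otimes\C^m\otimes e_1$, the blocks being indexed by the basis of $\C^P$. Let $S$ shift cyclically the basis of the last factor, and act trivially on $\HH^\perp$. Let $A\in\KK_{12PR}$ be the product of the projection on $\HH$ and of the $R$ elements $S^aTS^{-a}$. Let $A'$ be the conjugate of $A$ by the exchange of the two factors $\C^R$. If $U'$ is an independent copy of $U$, then, on $\HH$,
\[
A(U)=\bigoplus_\gamma Z_\gamma\otimes I_R,\qquad A'(U')=\bigoplus_\gamma I_R\otimes Z'_\gamma,\qquad\mbox{with }Z_\gamma=g^{P(R-1)}T_\gamma.
\]
The matrices $Z_\gamma$ and $Z'_\gamma$ act on $\C^R\otimes\C^m$ and $\C^m\otimes\C^R$ respectively. They are independent and have the same unitarily invariant distribution. When $m=1$, $A(U)$ and $A'(U')$ commute.

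Let us check that $Z_\gamma$ fluctuates. By Lemma \ref{gadget}, $|g|^{P(R-1)}\geq1-32K_\gamma^2\theta^2$. Since $\|4Ph_\gamma\|\leq4K_\gamma\theta$, the same lemma gives $\|Z_\gamma^\circ\|_2\geq\|4Ph_\gamma^\circ\|_2-CK_\gamma^3\theta^2$. By Lemma \ref{corners}, we can fix $\theta_0$ so small that
\[
v_\gamma:=\E\|Z_\gamma^\circ\|_2^2\geq(\theta-C\theta^2)^2\geq\theta^2/4.
\]

We now use four colours of time $t$ and consider
\[
\Omega=A(X_1)\,A'(X_2)\,\big(A(X_1)-A(X_3)\big)^*\,\big(A'(X_2)-A'(X_4)\big)^*.
\]
The pairs $(u_1,u_3)$ and $(u_2,u_4)$ are free with amalgamation over $\M_N(\C)$, and the last two factors of $\Omega(u)$ are annihilated by $\cE_N$. Split the second factor into its conditional expectation and a centred part. The former contributes $0$ to the trace, because the last factor is then the only one to involve $(u_2,u_4)$. For the latter, split the first factor in the same way: both terms are alternating products of centred elements. Hence $\tau(\Omega(u))=0$.

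On the matrix side, set $\hat Z=Z_\gamma-\E Z_\gamma$ and $\hat Z'=Z'_\gamma-\E Z'_\gamma$. By independence, $\E\tr\Omega(U)$ is equal to $\frac{\dim\HH}{N}$ times the average over $\gamma$ of
\[
\omega_\gamma=\E\tr\big[(\hat Z\otimes I_R)(I_R\otimes\hat Z')(\hat Z\otimes I_R)^*(I_R\otimes\hat Z')^*\big].
\]
Consider an orthonormal basis of $\M_D(\C)$ for $\|\cdot\|_2$ which contains the identity. By invariance and Schur's lemma, the coordinates of $\hat Z$ are uncorrelated. Those on the traceless matrices have variance $\lambda/D^2$, where $\lambda=v_\gamma D^2/(D^2-1)$. Write the variance of the remaining one as $\mu+\lambda/D^2$, so that $\mu\geq-\lambda/D^2$. Then, for all $M\in\M_D(\C)$,
\[
\E[\hat ZM\hat Z^*]=\lambda\tr(M)I_D+\mu M.
\]
Hence $\omega_\gamma=\lambda\,\E\|\hat Z''\|_2^2+\mu\,\E\|\hat Z'\|_2^2$, where $\hat Z''$ is the orthogonal projection of $\hat Z'$ on $I_m\otimes\M_R(\C)$. This space has dimension $R^2$ and contains the identity. Thus
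\[
\omega_\gamma=\lambda\Big(\mu+\frac{\lambda}{m^2}\Big)+\mu(\mu+\lambda)\geq\frac{\lambda^2}{m^2}\Big(1-\frac2{R^2}\Big)\geq\frac{\theta^4}{32m^2}.
\]
We have proved that $\E\tr\Omega(U)-\tau(\Omega(u))\geq\theta^4/(64m^2)$. But $\Omega$ is a signed sum of four convex combinations of words of length at most $48PR\leq n$. Therefore $\delta(n,N,t)\geq\theta^4/(256m^2)$, and (\ref{m}) concludes the proof. \fin

\subsection{Higher orders}\leavevmode\medskip

\pfof{Theorem \ref{sharp}, second part} Let $\phi_k$ be the Fourier transform of the mean spectral measure of a $k\times k$ GUE matrix whose entries have variance $1/k$. The density of this measure is a polynomial times $e^{-kx^2/2}$, so that $\phi_k(\xi)$ is a non-zero polynomial times $e^{-\xi^2/(2k)}$. Choose real numbers $b_1,\ldots,b_{d+1}$, not all zero, such that $\sum_kb_kk^{-2j}=0$ for $0\leq j<d$. In $\sum_kb_k\phi_k$, the last non-zero term dominates at infinity. We can therefore fix an integer $p\geq1$ such that $\sum_kb_k\phi_k(4p)\neq0$.

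Let $L\geq2$ be an integer. We apply our construction with $t=\infty$, $P\geq2$, $R=L^2P$, $D=k\leq d+1$ and $N=PRk$. Thus $\theta=1/L$ and $\Tr\sigma=0$. We start the recursion of Lemma \ref{gadget} from $\Pi W_0\Pi$ instead of $T^{(0)}$. The result $\tilde T$ has the same blocks $T_\gamma$ and vanishes on $\ker\Pi$. Its power $\tilde T^{pL}$ is a finite convex combination of words of length $12pLP$. We can take all their coefficients of the form $M\otimes I_k$, the matrices $M$ and the weights being independent of $k$. The coefficients of the expansion of each of these words are then independent of $k$.

By Lemmas \ref{corners} and \ref{gadget},
\[
R\;\E\tr\tilde T(U)^{pL}=\E\tr\exp\big(4ip\sqrt{N/k}\;h_\gamma\big)+O(p/L),
\]
with a universal implied constant. The matrix $h_\gamma$ has the same distribution as $(\Gamma\Gamma^*)^{-1/2}\Gamma\sigma\Gamma^*(\Gamma\Gamma^*)^{-1/2}$, where $\Gamma$ is a standard complex Gaussian $k\times N$ matrix. By the law of large numbers and the central limit theorem, the first term on the right tends to $\phi_k(4p)$ as $P$ tends to infinity. Let us fix $L$ large enough, depending on $d$. Then, for all large $P$,
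\[
\Big|\sum_{k=1}^{d+1}b_k\,\E\tr\tilde T(U)^{pL}\Big|\geq\frac{c_d}{P},
\]
the $k$-th term being computed in dimension $PRk$. By the choice of the $b_k$, the first $d$ terms of the expansions cancel in this sum. Hence, for one of our words and one value of $k$, the remainder is at least $c_d/P$. Since $N\geq P^2$, it is at least $c_dP^{4d-1}N^{-2d}$. It remains to take for $P$ the largest power of $2$ such that $12pLP\leq n$. \fin

\end{document}
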